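\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\G{{\mathcal G}}
\def\Law{{\mathcal L}}
\def\KL{{\mathcal K}}
\def\kl{{\rm kl}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[Instrumental variables and exogenous regression]{High-dimensional
instrumental variables regression: equivalence with exogenous regression
and optimal confidence sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\emph{Keywords}: Instrumental variables, optimal instruments, weak
identification, sparsity, asymptotic equivalence, confidence sets.}

\begin{abstract}
We consider a linear structural equation in which the number $K$ of
endogenous regressors and the number of instruments can both exceed the
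sample size $n$. Errors are Gaussian with known reduced-form covariance.
For an arbitrary distribution of the first stage, we prove that the model is
locally equivalent to an exogenous regression whose design is the posterior
mean of the first stage. The equivalence extends to confidence sets. Every
confidence set for fixed-design regression yields one for the structural
parameter with asymptotically the same law and with finite-sample coverage
whatever the strength of the instruments. Conversely, every exact
identification-robust confidence set yields a conditionally valid one for the
regression. The loss function is arbitrary and no constant is lost, apart
from a vanishing fraction of the first-stage information. For $s$-sparse
coefficients and well-conditioned instruments of strength $\sqrt n$, the
condition is $s\log K=o(\sqrt n)$, and we show that it cannot be weakened.
Procedures with exponentially small error probability transfer as soon as
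$s\log K=o(n)$.
\end{abstract}
\maketitle

\section{Introduction}\label{s1}
This paper is about inference on $\beta$ in the model
\begin{equation}\label{model}
y_i=x_i^T\beta+u_i,\qquad x_i=\Gamma^Tz_i+v_i,\qquad i=1,\dots,n.
\end{equation}
The instruments $z_i\in\R^L$ are fixed, and all $K$ regressors may be
correlated with $u_i$. Both $K$ and $L$ can be much larger than $n$. The
parameter belongs to a given set $\mathcal B$, the leading case being the
vectors with at most $s$ non-zero entries. We call a confidence set
\emph{honest} if it has the nominal coverage for every parameter value and
every $\Gamma$, including those under which $\beta$ is weakly identified or
not identified.

Gautier and Tsybakov (2012) built honest sets for this problem from their
\emph{STIV} estimator. They left open whether such sets can be optimal, what
the minimax rates are when $L\ne K$, and what optimal instruments should mean
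in high dimension. In the classical theory the optimal instruments are
$\Gamma^Tz_i$, and with them the model is as informative as a regression on
$\Gamma^Tz_i$ (Chamberlain (1987)). This answer requires a consistent estimate
of the first stage, which need not exist in the following situations.

\noindent{\bf Example 1. Many weak instruments.} The matrix $\Gamma$ is dense
and its entries are smaller than their standard errors, as in the random
effects model of Chamberlain and Imbens (2004). Sparsity of $\beta$ can still
identify the model, even when $K>L$.

\noindent{\bf Example 2. A sparse reduced form near the limit of detection.}
Few instruments matter for each regressor, but only some of them can be told
apart from noise.

\noindent{\bf Example 3. Noisy designs.} Errors-in-variables regression and
two-sample Mendelian randomization have the same form, with a design matrix
that is observed with error.

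Optimality under weak identification has mostly been studied for tests of the
whole vector $\beta$ in low dimension (Moreira (2003), Andrews, Moreira and
Stock (2006), Andrews and Mikusheva (2022)). Mikusheva and Sun (2022) found the
strength that many instruments need when the first stage is unrestricted. For
subvectors, projection gives valid but conservative sets; see Antoine and
Lavergne (2026) for a recent instance. Belloni, Chen, Chernozhukov and Hansen
(2012) estimate sparse optimal instruments for a few endogenous regressors.
Gold, Lederer and Tao (2020) and Belloni, Hansen and Newey (2022) obtain
intervals with many endogenous regressors, under strong identification and
sparsity conditions on the first stage or on auxiliary parameters. Gautier
and Rose (2021) develop the \emph{STIV} approach further. We know of no
optimality theory that covers general first stages and general losses in high
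dimension.

We show that the classical answer remains true once the first stage is
replaced by its \emph{posterior mean}, under the distribution of first stages
for which good performance is wanted. The model is then equivalent to an
exogenous regression in the sense of Le Cam, as in the equivalence theorems of
Brown and Low (1996). Moreover, robustness to identification costs nothing to
first order: a regression confidence set can be made honest by a correction
that vanishes with high probability. Questions of optimality for
\eqref{model} are thereby reduced to questions about ordinary regression.

Posterior means have long been used to correct noisy regressors (regression
calibration; see Carroll, Ruppert, Stefanski and Crainiceanu (2006)) and to
pool instruments (Chamberlain and Imbens (2004)). Calibrating a test on a
sufficient statistic for the first stage is the idea of Moreira (2003).
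Observing a Gaussian channel at a random time comes from stochastic
localization (Eldan (2013), El Alaoui and Montanari (2022)), and our proof
uses an entropy identity of F\"ollmer (1985). The new ingredient is
Lemma~\ref{key}. It gives a Gaussian approximation that survives when the
parameter value is chosen after seeing the first stage.

Our setting is narrower than that of Gautier and Tsybakov in two respects. The
errors are Gaussian with known covariance, as is usual in the optimality theory
of weak instruments. Also, we make no claim that the procedures run in
polynomial time.

\section{Basic Definitions and Notation}\label{s2}
We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the Frobenius norm,
$\Law$ for the law of a random element, $\KL$ for the Kullback--Leibler
divergence, and $\kl(p,q)$ for the divergence between Bernoulli laws.

The vectors $(y_i,x_i^T)$ are independent and Gaussian with a known positive
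definite covariance matrix $\Omega$. Let $\Sigma$ be the covariance matrix of
$x_i$ and $\sigma_b^2$ the variance of $y_i-x_i^Tb$. Let ${\bf Y},{\bf X},{\bf Z}$
be the data matrices, $d$ the rank of ${\bf Z}$, and ${\bf Q}$ an $n\times d$
matrix whose columns are an orthonormal basis of the range of ${\bf Z}$. The
pair $({\bf Q}^T{\bf Y},{\bf Q}^T{\bf X})$ is sufficient. Its mean is
$(\Pi\beta,\Pi)$, where $\Pi={\bf Q}^T{\bf Z}\Gamma$ ranges over all $d\times K$
matrices.

Fix a center $\beta_0$; Section~\ref{s74} explains how to estimate it. Put
$\sigma=\sigma_{\beta_0}$, $c={\rm Cov}(x_i,y_i-x_i^T\beta_0)/\sigma$,
$\Lambda=\Sigma-cc^T$ and $\Delta=\beta-\beta_0$, and define
\begin{align*}
S&={\bf Q}^T({\bf Y}-{\bf X}\beta_0)/\sigma,&
T&=({\bf Q}^T{\bf X}-Sc^T)\Lambda^{-1/2},\\
\theta&=\Lambda^{1/2}\Delta/(\sigma-c^T\Delta),&
M&=\Pi(I-\Delta c^T/\sigma)\Lambda^{-1/2}.
\end{align*}
When $c^T\Delta\ne\sigma$, the map $\beta\mapsto\theta$ is one-to-one, $M$ is
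unrestricted, and the model is exactly
\begin{equation}\label{canon}
S=M\theta+\xi,\qquad T=M+W,
\end{equation}
where $\xi$ and $W$ have independent standard normal entries.

We view $T$ as the value at time $1$ of $T_t=tM+W_t$, where $(W_t)$ is a
matrix of independent Brownian motions. Given $T$, the path $(T_t)_{t\le1}$ is a
Brownian bridge, so the statistician can generate it. Times $t>1$ represent a
larger first-stage sample and serve only for converse results.

Let $\pi$ be any law on $d\times K$ matrices with $\E\|M\|^2<\infty$. The
\emph{posterior-mean instruments} are
$$A_t\triangleq\E_\pi[M\mid T_t].$$
The choice of $\pi$ will affect the size of our confidence sets but never their
coverage.

Fix $0<\eta\le1/4$ and a parameter set $\Theta\subset\{b:|b|\le\rho\}$ with
$\rho^2\le\eta/2$. Let $\G\subset\Theta$ be a finite grid, let $\bar b$ be a
grid point nearest to $b$, and suppose $|b-\bar b|\le\zeta$ on $\Theta$. Set
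\begin{gather*}
h\triangleq\log(1+|\G|),\qquad D^2\triangleq\E_\pi\sup_{b\in\Theta}|A_{1+2\eta}b|^2,\\
\varepsilon\triangleq\frac{\rho^2(D^2+2h)}{\eta},\qquad
\omega\triangleq\zeta\left(\E_\pi\|M\|+3\sqrt{dK/\eta}\right).
\end{gather*}
If $\beta$ and $\beta_0$ are $s$-sparse, then $\Theta$ lies in a union of
subspaces of dimension $2s$ and we can take
$h\le1+2s\log(eK/s)+2s\log(1+2\rho/\zeta)$. The discretization error $\omega$
can therefore be made negligible at a logarithmic cost.

\section{The Calibrated Confidence Set}\label{s3}
Let the horizon $t_*$ be either $1$ or $1+2\eta$. Draw $\tau$ uniformly on
$[t_*-2\eta,t_*-\eta]$ and $\xi'\sim N(0,I_d)$, independently of everything
else. The \emph{regression experiment} consists in observing $(\tau,T_\tau)$,
hence the design $A_\tau$, together with
\begin{equation}\label{reg}
A_\tau\theta+\xi'.
\end{equation}
Here the design is exogenous and has no measurement error.

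The first-stage data not used by $A_\tau$ can simulate the second stage. Define
$$R=\frac{T_{t_*}-T_\tau}{t_*-\tau},\qquad
\widetilde S_b=Rb+\left(1-\frac{|b|^2}{t_*-\tau}\right)^{1/2}\xi',\qquad b\in\Theta.$$
Given $(M,\tau)$, the matrix $R$ is independent of $T_\tau$ and has mean $M$ and
entries of variance $1/(t_*-\tau)$. Hence, for every $M$,
\begin{equation}\label{rehearse}
(\tau,T_\tau,\widetilde S_b)\ \text{ has the law of }\ (\tau,T_\tau,S)\ \text{ under }\theta=b.
\end{equation}

A \emph{regression rule} is a measurable, possibly randomized, map
$C(\tau,T_\tau,y)\subset\G$. To such a rule we attach two rejection probabilities:
\begin{align*}
\widehat p(b)&=\P\big(\bar b\notin C(\tau,T_\tau,\widetilde S_b)\mid T_{t_*}\big),&&b\in\Theta,\\
\check p(b)&=\P\big(b\notin C(\tau,T_\tau,A_\tau b+\xi')\mid T_{t_*}\big),&&b\in\G.
\end{align*}
Both are statistics, because $T_{t_*}$ is sufficient for $M$. If $C$ applies a
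fixed-design confidence set of level $1-\alpha_0$ to the design $A_\tau$, then
$\check p\le\alpha_0$ identically.

\begin{definition}\label{def}
Let $t_*=1$ and $\alpha'=\alpha-\rho/(4\sqrt\eta)$. The calibrated confidence
set associated with $C$ is
$$\widehat C=\left\{b\in\Theta:\ \bar b\in C(\tau,T_\tau,S)\ \text{ or }\ \widehat p(b)>\alpha'\right\}.$$
\end{definition}
Thus we treat $S$ as if it followed \eqref{reg}, and then restore every $b$ that
the rule rejects too often in simulation.

\section{Summary of the Main Results}\label{s4}
Suppose that $\varepsilon$ and $\omega$ tend to zero. Theorem~\ref{equiv} shows
that $S$ can be replaced by \eqref{reg}. Theorem~\ref{transfer} shows that
$\widehat C$ is honest in finite samples and that, under $\pi$, no point is
restored with probability tending to one. Theorem~\ref{converse} is the
converse. The direct result uses a fraction at least $1-2\eta$ of the
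first-stage information to form the design, and the converse at most $1+\eta$.

To read the condition, take $s$-sparse coefficients, dimensions and norms
polynomial in $K$, and designs whose restricted singular values are of order
$\kappa$. The preliminary set of Section~\ref{s5} then has radius
$\rho\lesssim\sqrt{s\log K}/\kappa$, and $h$ and $D^2$ are $O(s\log K)$, so that
$$\varepsilon\lesssim\frac{(s\log K)^2}{\eta\kappa^2}.$$
We can let $\eta\to0$ slowly whenever $s\log K=o(\kappa)$. Strong instruments
correspond to $\kappa\asymp\sqrt n$. By Corollary~\ref{expo}, procedures with
exponentially small error probability need only $s\log K=o(\kappa^2)$.

Section~\ref{s7} replaces $\pi$ by a class of first stages, derives efficient
intervals for one coefficient, and shows that $s\log K=o(\kappa)$ cannot be
weakened. The proofs are collected in the appendix.

\section{Sensitivity Characteristics}\label{s5}
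We first localize $\beta$ within an arbitrary set $\mathcal B$. Splitting the
data as in Section~\ref{s3} produces independent samples with proportional
covariances. Suppose then that $(\bar Y,\bar X)$ and $(\bar Y',\bar X')$ are
independent copies of $({\bf Q}^T{\bf Y},{\bf Q}^T{\bf X})$, with $\Omega$
rescaled accordingly. In this section only, $M=\Pi\Sigma^{-1/2}$,
$T=\bar X\Sigma^{-1/2}$ and $T'=\bar X'\Sigma^{-1/2}$.

Let $\mathcal V$ be a finite set of unit vectors that comes within $\zeta$ of
the direction of $\Sigma^{1/2}(b-b')$ for all distinct $b,b'\in\mathcal B$. With
the convention $0/0=0$, define the instruments and the \emph{posterior sensitivity}
$$a_w=2\int_{1/2}^1\frac{A_tw}{|A_tw|}\,dt\quad(w\in\mathcal V),\qquad
\widehat\kappa=\min_{w\in\mathcal V}\ 2\int_{1/2}^1|A_tw|\,dt.$$
With $r=\sqrt{2\log(2|\mathcal V|/\alpha)}$, set
$$\widehat{\mathcal B}=\Big\{b\in\mathcal B:\ \max_{w\in\mathcal V}
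|a_w^T(\bar Y'-\bar X'b)|\le r\sigma_b\Big\}.$$
This is the sup-norm moment constraint of Gautier and Tsybakov, applied to
learned instruments.

\begin{theorem}\label{pilot}
The set $\widehat{\mathcal B}$ is honest at level $1-\alpha$. If $M\sim\pi$, then
with probability at least $1-3\alpha$, every $b\in\widehat{\mathcal B}$ satisfies
$$|\Sigma^{1/2}(b-\beta)|\le\frac{2r\sigma_\beta}{(\widehat\kappa-5r-\zeta\|T'\|)_+}.$$
\end{theorem}

In the sparse case $r\asymp\sqrt{s\log K}$. When $\widehat\kappa\asymp\sqrt n$, the
bound is finite for $s\log K$ up to a small multiple of $n$. The computable
\emph{STIV} sets are finite for $s$ up to the order $\sqrt{n/\log L}$.

\section{Equivalence and Confidence Sets}\label{s6}
\begin{theorem}\label{equiv}
Let $t_*\in\{1,1+2\eta\}$ and $M\sim\pi$. Suppose that $\theta$ is either a
fixed point of $\Theta$, or a random point of $\G$ depending arbitrarily on $M$.
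Then
$$\KL\big(\Law(\theta,\tau,T_\tau,S),\ \Law(\theta,\tau,T_\tau,A_\tau\theta+\xi')\big)\le\varepsilon.$$
For fixed $\theta$, the term $2h$ can be dropped from $\varepsilon$.
\end{theorem}

Consider the experiment \eqref{canon} with parameter $\theta\in\Theta$ and
$M\sim\pi$. By Pinsker's inequality, it reproduces the regression experiment
with $t_*=1$ up to total variation $\sqrt{\varepsilon/2}$. It is reproduced to
the same accuracy by the regression experiment with $t_*=1+2\eta$, since $T_1$
can then be generated from $T_\tau$. In the regression experiment it is enough
to keep $\tau$, the design and the response, because the law of $T_\tau$ given
these does not depend on $\theta$.

This controls errors on average over the first stage, at each single $\theta$.
A small honest set needs more: it must reject all distant values at once,
including values that are tailored to the observed $T$. The next theorem is our
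main result.

\begin{theorem}\label{transfer}
Let $C$ be any regression rule and let $t_*=1$.
\begin{enumerate}
\item[(i)] For every $\theta\in\Theta$ and every matrix $M$,
$\P(\theta\in\widehat C)\ge1-\alpha$.
\item[(ii)] Let $M\sim\pi$ and $0<\alpha_0<\alpha_1<\alpha'$. Then
\begin{equation}\label{main}
\P\Big(\sup_{b\in\Theta}\widehat p(b)>\alpha'\Big)\le
\P\Big(\max_{b\in\G}\check p(b)>\alpha_0\Big)
+\frac{\varepsilon}{\kl(\alpha_1,\alpha_0)}+\frac{\omega}{\alpha'-\alpha_1}.
\end{equation}
Outside the event on the left,
$\widehat C=\{b\in\Theta:\bar b\in C(\tau,T_\tau,S)\}$.
\end{enumerate}
\end{theorem}

For a fixed-design confidence set of level $1-\alpha_0$, the first term on the
right of \eqref{main} is zero. If $\varepsilon,\omega\to0$, we may let
$\alpha_0\uparrow\alpha$ slowly, and by Theorem~\ref{equiv} the law of
$\widehat C$ is asymptotically that of the regression set. This concerns the set
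itself, so it applies to its volume, its diameter in any norm and its
projections.

A confidence set is \emph{exact} if its coverage equals $1-\alpha$ for every
$\theta$ and $M$. Exact sets are those obtained by inverting similar tests, the
class in which Moreira (2003) and Andrews, Moreira and Stock (2006) work.

\begin{theorem}\label{converse}
Let $t_*=1+2\eta$ and $M\sim\pi$, and let $C^{\rm IV}(S,T)\subset\G$ be any
confidence set. There is a regression rule $C$ such that, for every
$\theta\in\Theta$, the laws of $C^{\rm IV}(S,T)$ and
$C(\tau,T_\tau,A_\tau\theta+\xi')$ are within $\sqrt{\varepsilon/2}$ in total
variation. If $C^{\rm IV}$ is exact on $\G$, then also
$$\E\max_{b\in\G}\big(\check p(b)-\alpha\big)_+\le\sqrt{\varepsilon/2}.$$
\end{theorem}

The last inequality says that $C$ is valid conditionally on the first stage,
simultaneously for all $b$. This is precisely the property that
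Theorem~\ref{transfer} needs. So no exact set improves on the conditionally
valid regression rules, and each of these is matched by an honest set. For a
set that is honest but not exact, we obtain only validity on average over the
design. We do not know whether such sets can do better in general. They cannot
in Corollary~\ref{one} below.

\begin{corollary}\label{expo}
Fix $\alpha\in(0,1)$ and $c_0>0$. Suppose that $h\to\infty$, $\omega\to0$ and
$\rho^2(1+D^2/h)=o(\eta)$. If $C$ is a fixed-design set with error probability at
most $e^{-c_0h}$, then the left side of \eqref{main} tends to zero. Moreover, in
the setting of Theorem~\ref{equiv}, an event of probability at most $e^{-c_0h}$ in
the regression experiment has probability $o(1)$ under \eqref{canon}.
\end{corollary}

Upper bounds with exponentially small error probability, and lower bounds with
exponentially small success probability, therefore keep their constants in the
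range $s\log K=o(\kappa^2)$.

\section{Further Results}\label{s7}
\subsection{Classes of First Stages}
The distribution $\pi$ can be removed by the minimax theorem. Let $\mathcal M$ be
a compact set of matrices and $\ell$ a seminorm on $\R^K$.

\begin{theorem}\label{classes}
\begin{enumerate}
\item[(i)] Let $\mathcal A$ be a measurable set of designs. Suppose that an
estimator $\widehat b$ satisfies
$\P\big(\ell(\widehat b(A,Ab+\xi')-b)>r\big)\le\alpha_0$ for all $A\in\mathcal A$ and
$b\in\G$. Let $t_*=1$, $\alpha_0<\alpha_1<\alpha'$ and
$$\gamma>\sup_{\pi\text{ on }\mathcal M}\left\{\P_\pi(A_\tau\notin\mathcal A)
+\frac{\varepsilon}{\kl(\alpha_1,\alpha_0)}+\frac{\omega}{\alpha'-\alpha_1}\right\}.$$
There is an honest set of level $1-\alpha$ which, for every $\theta\in\Theta$ and
$M\in\mathcal M$, lies in an $\ell$-ball of radius $r+\sup_\Theta\ell(b-\bar b)$ with
probability at least $1-\gamma$.
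\item[(ii)] Suppose that an estimator in \eqref{canon} satisfies
$\P(\ell(\widehat\theta-\theta)>r)\le\alpha$ on $\Theta\times\mathcal M$. Then for every
$\pi$ on $\mathcal M$, the regression experiment with $t_*=1+2\eta$ has an estimator
satisfying the same bound on $\Theta$ with $\alpha+\sqrt{\varepsilon/2}$ in place of $\alpha$.
\end{enumerate}
\end{theorem}

\subsection{Efficient Intervals for One Coefficient}
Let $z_{\alpha/2}$ be the upper $\alpha/2$ normal quantile and $e_j$ the $j$th
basis vector.

\begin{corollary}\label{one}
Let $K\to\infty$, with $d$, $\kappa$ and $\E\|M\|$ bounded by a power of $K$. Let
$\Theta$ be the set of $s$-sparse vectors with
$|b|\le\rho=c_0\sqrt{s\log K}/\kappa$, for a fixed $c_0>0$. Suppose that $\eta\to0$,
$s\log K=o(\kappa\sqrt\eta)$, and that $G_t=A_t^TA_t/\kappa^2$ satisfies, uniformly in
$|t-1|\le2\eta$,
\begin{equation}\label{gram}
\E\max_j|(G_t)_{jj}-1|\to0,\qquad
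s\sqrt{\log K}\ \E\max_{j\ne k}|(G_t)_{jk}|\to0.
\end{equation}
There is an honest interval for $\theta_1$ whose half-length under $\pi$ is at most
$(1+o_\P(1))z_{\alpha/2}/\kappa$. For any fixed $a<z_{\alpha/2}$, no honest interval
has half-length at most $a/\kappa$ with probability tending to one uniformly on
$\Theta$.
\end{corollary}

\noindent{\bf Example 4.} Let the entries of $M$ be independent $N(0,\nu)$ with
$\nu\le1$. The entries of $A_t$ are then independent
$N(0,\nu^2t/(1+\nu t))$, and $\kappa^2=d\nu^2/(1+\nu)$. The two expectations in
\eqref{gram} are $O(\eta+\sqrt{\log K/d})$ and $O(\sqrt{\log K/d})$. Since
$\kappa\le\sqrt d$, the corollary applies whenever $d$ is polynomial in $K$ and
$$s\log K=o(\nu\sqrt d).$$
The right side is the concentration parameter $d\nu$ divided by $\sqrt d$, the
quantity found by Mikusheva and Sun (2022) for one regressor. Here $K$ may be
much larger than $d$, and $M$ cannot be estimated consistently.

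\subsection{Sharpness of the Sparsity Condition}
The next result adapts a construction of Cai and Guo (2017).

\begin{theorem}\label{sharp}
Let $d=K\to\infty$, $s\le K^{1/3}$ and $s\log K\le\kappa^2$. Let $\Theta$ consist of
the $(s+1)$-sparse vectors with $|b|\le\sqrt{s\log K}/\kappa$. Under $\theta=0$ and
$M=\kappa I$, any honest interval for $\theta_1$ has length at least
$s\log K/(8\kappa^2)$ with probability at least $1-2\alpha-o(1)$.
\end{theorem}

If $\pi$ is the point mass at $\kappa I$, the regression interval has length
$2z_{\alpha/2}/\kappa$. Corollary~\ref{one} gives an honest interval of this
asymptotic length when $s\log K=o(\kappa)$. When $s\log K/\kappa\to\infty$, every
honest interval is longer by an unbounded factor.

\subsection{Estimating the Center}\label{s74}
Set aside an independent part of the data, compute $\widehat{\mathcal B}$ on it at
level $1-\alpha_2$, and choose $\beta_0\in\widehat{\mathcal B}$. Suppose that
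$|\Sigma^{1/2}(b-\beta_0)|\le\rho\sigma_{\beta_0}/2$ on $\widehat{\mathcal B}$. Since
$\Lambda\preceq\Sigma$ and $cc^T\preceq\Sigma$, the image $\Theta$ of
$\widehat{\mathcal B}$ lies in the ball of radius $\rho$. We then compute
$\widehat C$ on the remaining data and map it back to $\beta$. If the condition
fails, we report $\widehat{\mathcal B}$. The result is honest on all of
$\mathcal B$ at level $1-\alpha-\alpha_2$. The theorems above apply to the
remaining data conditionally on the first part, with $\pi$ the conditional law
of $M$.

\section{Appendix}\label{s8}
\subsection{Three Classical Facts}
Let $\mathcal F_t$ be the $\sigma$-field generated by $(T_s)_{s\le t}$.

\noindent(F1) If $M\sim\pi$, then $A_t=\E[M\mid\mathcal F_t]$, and
$\overline W_t=T_t-\int_0^tA_s\,ds$ is an $(\mathcal F_t)$-Brownian motion (the
innovation theorem; Liptser and Shiryaev (2001), Chapter 7).

\noindent(F2) If $\mu$ has a smooth positive density $g$ with respect to
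$N(0,I_d)$, then $\KL(\mu,N(m,I_d))\le\frac12\int|\nabla\log g-m|^2d\mu$ for every
$m\in\R^d$ (Gross (1975)).

\noindent(F3) If $U$ and $V$ are jointly Gaussian vectors with largest canonical
correlation $r$, then
$|{\rm Cov}(\phi(U),\psi(V))|\le r\sqrt{{\rm Var}\,\phi(U)\,{\rm Var}\,\psi(V)}$
(Gebelein (1941); the vector case follows from the Hermite expansion).

\subsection{Gaussian Approximation at a Data-dependent Point}
\begin{lemma}\label{key}
Let $M\sim\pi$. Let $b^*$ take finitely many values in $\Theta\cup\{0\}$, and let
$H$ be its Shannon entropy. Suppose that $b^*$ is independent of
$(T_t)_{t<t_*}$ given $T_{t_*}$, and that $(\tau,\xi')$ is independent of both. Define
$$\KL_b=\KL\big(\Law(\tau,T_\tau,\widetilde S_b\mid b^*=b),\
\Law(\tau,T_\tau,A_\tau b+\xi'\mid b^*=b)\big).$$
Then
$$\sum_b\P(b^*=b)\,\KL_b\le\frac{\rho^2(D^2+2H)}{\eta}.$$
\end{lemma}

\noindent{\bf Proof.} We have $\KL_0=0$. Fix $b\ne0$ with $p=\P(b^*=b)>0$, and write
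$\P_b=\P(\cdot\mid b^*=b)$, $\delta=|b|^2$, $t_0=t_*-2\eta$ and $t_1=t_*-\eta$.

\emph{Step 1. The drift under $\P_b$.} Under $\P$, the path up to time $t$ has
density $\lambda_t(T_t)$ with respect to the Wiener measure, where
$$\lambda_t(x)=\int\exp\big(\langle m,x\rangle-t\|m\|^2/2\big)\,\pi(dm),$$
and $A_t=\nabla\log\lambda_t(T_t)$. By conditional independence, the path up to
time $t_*$ has density $f(T_{t_*})$ under $\P_b$, with
$f(x)=\lambda_{t_*}(x)\P(b^*=b\mid T_{t_*}=x)/p$. For $t_0\le t<t_*$, let
$f_t(x)=\E f(x+W_{t_*-t})$. This function is positive and smooth.
Differentiating the Gaussian kernel gives
$$A_t^b\triangleq\nabla\log f_t(T_t)=\E_b[R_t\mid\mathcal F_t],\qquad
R_t\triangleq\frac{T_{t_*}-T_t}{t_*-t}.$$
Given its endpoint, the path is a Brownian bridge under $\P_b$, so
$\E_b[R_{t'}\mid\mathcal F_t,T_{t_*}]=R_t$ for $t<t'<t_*$. Hence $(A_t^b)$ is a
$\P_b$-martingale. It is square integrable because $\P_b\le\P/p$. Put
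$$q(t)=\E_b|A_t^bb|^2,\qquad I(t)=\E_b\|A_t^b-A_t\|^2.$$

\emph{Step 2. The two drifts are close.} The process
$$N_t=\P(b^*=b\mid\mathcal F_t)=p\,f_t(T_t)/\lambda_t(T_t)$$
is a $\P$-martingale with values in $(0,1]$. By (F1) and It\^o's formula,
$dN_t=N_t\langle A_t^b-A_t,d\overline W_t\rangle$. Apply It\^o's formula to the
bounded process $N_t\log N_t$ and localize. For $t<t_*$ this gives
$$\frac12\,\E\int_{t_0}^tN_s\|A_s^b-A_s\|^2ds
=\E[N_t\log N_t]-\E[N_{t_0}\log N_{t_0}]\le p\log(1/p),$$
where we used $N_t\log N_t\le0$ and Jensen's inequality. Since
$\E[N_sZ]=p\,\E_bZ$ for non-negative $\mathcal F_s$-measurable $Z$, we obtain
\begin{equation}\label{follmer}
\int_{t_0}^{t_*}I(t)\,dt\le2\log(1/p).
\end{equation}

\emph{Step 3. The second stage is a short increment of the first.} Fix
$t\in[t_0,t_1]$, so that $t+\delta<t_*$, and let
$$Y=(T_{t+\delta}-T_t)b/\delta.$$
Given $(T_t,T_{t_*})$, the bridge formulas show that
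$Y\sim N\big(R_tb,(1-\delta/(t_*-t))I_d\big)$ under $\P_b$. This is the conditional
law of $\widetilde S_b$ when $\tau=t$, so we may work with $Y$.

Write $T_{t+\delta}-T_t=Yb^T+W^\perp$. Under the Wiener measure, $Y$ is
$N(0,I_d)$ and is independent of $W^\perp$. Therefore, under $\P_b$ and given
$T_t=x$, the density of $Y$ with respect to $N(0,I_d)$ is
$$g(y)=\E f_{t+\delta}(x+yb^T+W^\perp)/f_t(x),$$
the expectation being over the Wiener law of $W^\perp$. Differentiating yields
$\nabla\log g(Y)=\E_b[A^b_{t+\delta}b\mid T_t,Y]$. We now use (F2) with $m=A_tb$,
then Jensen's inequality, then the martingale property of $A^b$:
\begin{align*}
\E_b\KL\big(\Law_b(Y\mid T_t),N(A_tb,I_d)\big)
&\le\tfrac12\,\E_b|(A^b_{t+\delta}-A_t)b|^2\\
&\le\tfrac12\big[q(t+\delta)-q(t)\big]+\tfrac12\rho^2I(t).
\end{align*}

\emph{Step 4. Averaging over time.} By the chain rule, $\KL_b$ is the average of
the left side over $t\in[t_0,t_1]$. The terms in $q$ telescope, and
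$q(t)\le2\E_b|A_tb|^2+2\rho^2I(t)$. With \eqref{follmer}, this gives
\begin{align*}
\KL_b&\le\frac1{2\eta}\left[\int_{t_1}^{t_1+\rho^2}q(t)\,dt+\rho^2\int_{t_0}^{t_1}I(t)\,dt\right]\\
&\le\frac1\eta\left[\int_{t_1}^{t_1+\rho^2}\E_b|A_tb|^2dt+2\rho^2\log(1/p)\right].
\end{align*}
Multiply by $p$ and sum over $b$. The logarithms add up to at most $H$. Finally,
$\E|A_tb^*|^2\le\E\sup_\Theta|A_tb|^2\le D^2$ for $t\le1+2\eta$, because a convex
function of the $\P$-martingale $A_t$ is a submartingale.\hfill$\square$

\subsection{Proofs}
\noindent{\bf Proof of Theorem \ref{equiv}.} Given $(\theta,M,T_{t_*})$, the path
is a Brownian bridge whose law depends only on $T_{t_*}$. Lemma~\ref{key} thus
applies with $b^*=\theta$. We have $H\le h$, and $H=0$ when $\theta$ is fixed. By
\eqref{rehearse}, $(\theta,\tau,T_\tau,\widetilde S_\theta)$ and
$(\theta,\tau,T_\tau,S)$ have the same law. The chain rule concludes.\hfill$\square$

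\medskip
\noindent{\bf Proof of Theorem \ref{transfer}.} (i) Fix $M$ and $\theta=b$. We may
assume $\alpha'\ge0$, since otherwise $\widehat C=\Theta$. Let $\chi$ be the indicator
of $\{\widehat p(b)\le\alpha'\}$, a function of $T$. Let $\phi(y)\in[0,1]$ be the
probability that $\bar b\notin C(\tau,T_\tau,y)$ given $(\tau,T_\tau,y)$.

Given $(\tau,T_\tau)$, the vector $S$ is independent of $T$ and has the same law as
$\widetilde S_b$. Hence
$$\P(b\notin\widehat C)=\E[\chi\,\phi(S)]
=\E[\chi\,\phi(\widetilde S_b)]-\E\,{\rm Cov}\big(\chi,\phi(\widetilde S_b)\mid\tau,T_\tau\big).$$
The first term equals $\E[\chi\,\widehat p(b)]$, which is at most $\alpha'$. Given
$(\tau,T_\tau)$, the variable $\chi$ is a function of $R$. The largest canonical
correlation between $R$ and $\widetilde S_b$ is
$|b|/\sqrt{1-\tau}\le\rho/\sqrt\eta$. By (F3), the covariance is at most
$\rho/(4\sqrt\eta)$ in absolute value. This proves (i).

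(ii) Let $E$ be the event that some $b\in\G$ has $\widehat p(b)>\alpha_1$ and
$\check p(b)\le\alpha_0$. Such a $b$ is not $0$, because $\widehat p(0)=\check p(0)$.
Let $b^*$ be the first such point on $E$, and $b^*=0$ otherwise. This is a function
of $T$ with entropy at most $h$.

Take $b\ne0$ with $\P(b^*=b)>0$. Under the first law in the definition of $\KL_b$,
the rule rejects $b$ with probability $\E_b\widehat p(b)>\alpha_1$. Under the second,
it does so with probability $\E_b\check p(b)\le\alpha_0$. The data processing
inequality gives $\KL_b\ge\kl(\alpha_1,\alpha_0)$. By Lemma~\ref{key},
$\P(E)\le\varepsilon/\kl(\alpha_1,\alpha_0)$.

It remains to pass from $\G$ to $\Theta$. Given $(T,\tau,T_\tau)$, we have
$\widetilde S_b\sim N(Rb,s_bI_d)$, where $s_b\in[1/2,1]$ and
$|s_b-s_{\bar b}|\le2\rho\zeta/\eta\le\zeta\sqrt{2/\eta}$. Change the mean and then the
variance, using Pinsker's inequality and $x-1-\log x\le(x-1)^2$ for $x\ge1/2$. The
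total variation between the conditional laws of $\widetilde S_b$ and
$\widetilde S_{\bar b}$ is then at most
$$\zeta\|R\|+\sqrt d\,|s_b-s_{\bar b}|\le\zeta\big(\|R\|+\sqrt{2d/\eta}\big).$$
Since $\E\|R\|\le\E\|M\|+\sqrt{dK/\eta}$, it follows that
$\E\sup_\Theta|\widehat p(b)-\widehat p(\bar b)|\le\omega$. Markov's inequality gives the
last term of \eqref{main}.\hfill$\square$

\medskip
\noindent{\bf Proof of Theorem \ref{converse}.} Here $\tau\ge1$. Generate $T_1$ from
the bridge ending at $T_\tau$, and set $C(\tau,T_\tau,y)=C^{\rm IV}(y,T_1)$. The first
assertion follows from Theorem~\ref{equiv} and Pinsker's inequality.

Suppose that $C^{\rm IV}$ is exact. By \eqref{rehearse}, $\widehat p(b)$ has
expectation $\alpha$ for every matrix $M$ and every $b\in\G$. The Gaussian family
of $T_{t_*}$ is complete, so $\widehat p(b)=\alpha$ almost surely. Let $b^*$ maximize
$\check p$ over $\G$ if the maximum exceeds $\alpha$, and let $b^*=0$ otherwise. Then
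$$\E\max_\G(\check p-\alpha)_+=\sum_{b\ne0}\P(b^*=b)\,\E_b[\check p(b)-\widehat p(b)]
\le\sum_b\P(b^*=b)\sqrt{\KL_b/2}.$$
Jensen's inequality and Lemma~\ref{key} bound this by
$\sqrt{\varepsilon/2}$.\hfill$\square$

\medskip
\noindent{\bf Proof of Corollary \ref{expo}.} The assumptions give
$\varepsilon=o(h)$ and $\alpha'\to\alpha$. We also have
$\kl(p,q)\ge p\log(1/q)-\log2$. Use this in \eqref{main} with $\alpha_1=\alpha/2$, and
in the data processing inequality applied to Theorem~\ref{equiv}.\hfill$\square$

\medskip
\noindent{\bf Proof of Theorem \ref{pilot}.} The vectors $a_w$ have norm at most
one and are independent of the second sample given $M$. A union bound gives the
coverage.

Put $k_t=A_tw/|A_tw|$. By (F1), $(M-A_t)\,dt=d\overline W_t-dW_t$, so
$$a_w^TMw-2\int_{1/2}^1|A_tw|\,dt
=2\int_{1/2}^1k_t^T\,d\overline W_t\,w-2\int_{1/2}^1k_t^T\,dW_t\,w.$$
The first term on the right is a martingale in the filtration of $(T_t)$, and the
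second in that of $(M,W_t)$. Each has quadratic variation at most $2$, so each
deviates by more than $\sqrt2r$ in a given direction with probability at most
$e^{-r^2/2}$. Also, $\P(a_w^T(T'-M)w<-r)\le e^{-r^2/2}$. With probability at least
$1-3\alpha$, we thus have $\beta\in\widehat{\mathcal B}$ and
$a_w^TT'w\ge\widehat\kappa-4r$ for all $w\in\mathcal V$.

On this event, take $b\in\widehat{\mathcal B}$ and write
$\Sigma^{1/2}(\beta-b)=\delta w'$ with $|w'|=1$ and $\delta>0$. Choose
$w\in\mathcal V$ within $\zeta$ of $w'$. Subtracting the constraints at $b$ and at
$\beta$ gives
$$\delta\big(\widehat\kappa-4r-\zeta\|T'\|\big)\le\delta\,a_w^TT'w'
\le r(\sigma_b+\sigma_\beta)\le r(2\sigma_\beta+\delta).$$
Rearranging proves the bound.\hfill$\square$

\medskip
\noindent{\bf Proof of Theorem \ref{classes}.} (i) Let $C$ be the set of grid
points within $\ell$-distance $r$ of $\widehat b$ if $A_\tau\in\mathcal A$, and
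$C=\G$ otherwise. Then $\check p\le\alpha_0$. For each $\pi$, form the calibrated set
and let $F_\pi(M)$ be the probability, at a given $M$, that
$A_\tau\notin\mathcal A$ or $\sup_\Theta\widehat p>\alpha'$. Outside this event the set
has the stated radius. The function $F_\pi$ is continuous and does not depend on
$\theta$, and $\int F_\pi\,d\pi<\gamma$ by \eqref{main}.

Suppose that the convex hull of the functions $F_\pi$ does not meet the open convex
set $\{F:\max_{\mathcal M}F<\gamma\}$. The Hahn--Banach theorem then gives a
probability measure $\pi'$ on $\mathcal M$ with $\int F_\pi\,d\pi'\ge\gamma$ for all
$\pi$. This fails for $\pi=\pi'$. So some finite convex combination of the $F_\pi$
is below $\gamma$ on $\mathcal M$. Choose $\pi$ at random with these weights. Coverage
is preserved by Theorem~\ref{transfer}(i).

(ii) Generate $T_1$ from $T_\tau$, apply the estimator to
$(A_\tau\theta+\xi',T_1)$, and use Theorem~\ref{equiv}.\hfill$\square$

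\medskip
\noindent{\bf Proof of Corollary \ref{one}.} Take $\zeta$ to be a sufficiently
negative power of $K$, so that $\omega\to0$, $\kappa\zeta\to0$ and $h=O(s\log K)$. By
\eqref{gram} and Gershgorin's theorem, $D^2=O(\rho^2\kappa^2)=O(s\log K)$. Hence
$\varepsilon\to0$.

For a design with columns $a_1,\dots,a_K$, consider the interval with center
$a_1^Ty/|a_1|^2$ and half-length
$$\frac{z_{\alpha_0/2}}{|a_1|}+\sqrt s\,\rho\,\max_{j>1}\frac{|a_1^Ta_j|}{|a_1|^2}.$$
It has level $1-\alpha_0$ on $\Theta$ for every design, because the second term
bounds the bias. By \eqref{gram}, its half-length at $A_\tau$ is
$(1+o_\P(1))z_{\alpha_0/2}/\kappa$. Apply Theorem~\ref{transfer}, letting
$\alpha_0\uparrow\alpha$ slowly, and project on the first coordinate.

Conversely, suppose that an honest interval has half-length at most $a/\kappa$
with probability tending to one. Its midpoint is within $a/\kappa$ of $\theta_1$ with
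probability at least $1-\alpha-o(1)$. By Theorem~\ref{equiv}, the same accuracy is
attainable in the regression with $t_*=1+2\eta$. On the line $\theta=\theta_1e_1$,
this regression reduces to observing $N(\theta_1,|A_\tau e_1|^{-2})$, where
$|A_\tau e_1|/\kappa\to1$ in probability. Put the uniform prior on $[-\rho,\rho]$.
Since $\rho\kappa\to\infty$, no estimator succeeds with average probability above
$\P(|N(0,1)|\le a)+o(1)$. Hence $a\ge z_{\alpha/2}$.\hfill$\square$

\medskip
\noindent{\bf Proof of Theorem \ref{sharp}.} Let $a^2=(\log K)/8$, and let $J$ be a
uniformly chosen subset of $\{2,\dots,K\}$ of size $s$, with indicator vector
${\bf 1}_J$. Put
$$\theta_J=\frac{a^2s}{\kappa^2}\,e_1+\frac a\kappa\,{\bf 1}_J,\qquad
M_J=\kappa I-a\,e_1{\bf 1}_J^T.$$
Then $\theta_J\in\Theta$ and $M_J\theta_J=a{\bf 1}_J$. The mean of $(S,T)$ thus differs
from its value at $(0,\kappa I)$ by $(a{\bf 1}_J,-ae_1{\bf 1}_J^T)$. Let $J'$ be an
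independent copy of $J$. The $\chi^2$ divergence of the mixture from the law at
$(0,\kappa I)$ satisfies
$$1+\chi^2=\E e^{2a^2|J\cap J'|}\le\Big(1+\frac{s\,e^{2a^2}}{K-1}\Big)^s
\le\exp\Big(\frac{s^2K^{1/4}}{K-1}\Big)\to1.$$
Here we used that a hypergeometric variable is dominated in convex order by the
corresponding binomial (Hoeffding (1963)). Under the mixture, an honest interval
contains $a^2s/\kappa^2$ with probability at least $1-\alpha$. Under $(0,\kappa I)$ it
therefore contains both this point and $0$ with probability at least
$1-2\alpha-o(1)$.\hfill$\square$

\end{document}
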